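# Building $k$-connected graphs from sparse graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

A graph is $k$-connected if it has more than $k$ vertices and stays connected after any $k-1$ of them fail. In Vertex Connectivity Augmentation we are given an undirected graph $G$ and an integer $k$, and we want to make $G$ $k$-connected by adding as few edges as possible.

Whether this can be done in polynomial time when $k$ is part of the input is a long-standing open question. Exact algorithms are known for fixed $k$ (Jackson and Jordán, 2005) and for $(k-1)$-connected inputs (Végh, 2011). In general, the best known additive error is of order $k^2$. We settle the question for sparse input graphs and reduce the error for all graphs. We prove the following.

- For every graph, a solution with at most $9k$ edges more than the optimum can be found in polynomial time.
- If both $k$ and $|V(G)|-k$ exceed a fixed multiple of the average degree, then the optimum equals a simple counting bound, and an optimal solution can be found in polynomial time.
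- The problem is fixed-parameter tractable (FPT) parameterized by the average degree alone. In particular, with $k$ part of the input, it is polynomial on planar graphs and on graphs of bounded degree, treewidth or degeneracy.

The exact complexity on dense graphs remains open.

## 1 Introduction

Vertex connectivity is the standard measure of how many node failures a network tolerates. To survive $k-1$ failures, every node needs $k$ links, but large degrees are not enough. For instance, two disjoint cliques on $k+1$ vertices have minimum degree $k$ and still need $k$ new edges to become $k$-connected. Finding the cheapest such repair is the following problem.

> **Vertex Connectivity Augmentation**
>
> *Input:* A simple undirected graph $G$ on $n$ vertices and an integer $1\le k<n$.
>
> *Task:* Find a smallest set $F$ of non-edges of $G$ such that $G+F$ is $k$-connected.

The problem goes back to Eswaran and Tarjan [6], and it is neither known to be polynomial nor known to be NP-hard. Jackson and Jordán [14] solved it for every fixed $k$, and Végh [20] solved it when $G$ is already $(k-1)$-connected. Frank and Jordán [9] solved the directed version, which gives a 2-approximation for the undirected one. For an $\ell$-connected input, the algorithms of Ishii and Nagamochi [12] and of Jackson and Jordán [13] have additive error of order $k(k-\ell)$, which is quadratic in $k$ in general.

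We start from an idea of Fomin, Sagunov and Simonov [7], who studied completion to minimum degree $k$. If deficient vertices are joined greedily, the process stops only when they form a small clique. An earlier edge $xy$ can then be *rerouted*, that is, replaced by edges $ux$ and $vy$ with $u,v$ in the clique. When the total deficiency is large, this attains the counting lower bound. When it is small, a parameterized algorithm takes over.

The difficulty in using this idea for connectivity is that rerouting an edge may open a small separator. We let every deficient vertex hold back one of its missing edge ends. Its other new edges can then be rerouted freely (Lemma 3), and the ends held back are paired up afterwards.

**Our results.** Throughout, $k$ is part of the input.

*Arbitrary graphs.* Theorem 4 gives a polynomial-time algorithm with additive error $9k$. Here rerouting is used to locate the obstruction. When it gets stuck, it exposes a set of fewer than $k$ vertices, and the edges entering this set can be read off an optimal solution of the directed problem.

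*Growing from a sparse graph.* Theorem 11 shows that the counting lower bound is attained exactly whenever $\min\{k,n-k\}$ exceeds a fixed multiple of the average degree. The proof is a polynomial-time algorithm, and it allows the average degree to be linear in $n$.

*Bounded average degree.* Theorem 16 solves the problem in time $g(d)\cdot n^{O(1)}$, where $d$ is the average degree. Hence the problem is polynomial on every class of graphs with $O(n)$ edges. To our knowledge, this was not known for planar graphs or for graphs of bounded degree. The augmented graph is not required to stay in the class.

We do not decide whether the problem is polynomial on all graphs.

**Related work.** The cases $k=2,3,4$ were treated in [6], [21] and [11]. For arbitrary $k$, the edgeless input is a theorem of Harary [10], and constructions for trees were proposed in [4]. The min–max formula of Jackson and Jordán [14] applies when the optimum exceeds a polynomial in $k$, so on sparse graphs it reaches only values of $k$ below a small power of $n$. Bérczi and Kobayashi [1] studied the other extreme, $k=n-3$. Korhonen and Thorup [16] proved that the problem is FPT parameterized by $k$ plus the solution size, even when the allowed edges are prescribed. On sparse graphs the solution typically has order $kn$ edges.

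Our stubs are the edges to the auxiliary vertex in the splitting-off method of Frank [8]. This method was developed for vertex connectivity in [2, 3, 14, 15], and our Lemma 8 follows these works and that of Liberman and Nutov [17]. The use of Mader's theorem to finish an augmentation is due to Jordán [15].

## 2 Preliminaries

Graphs are simple, and $V$ is the vertex set of the input graph $G$. For a graph $H$ on $V$ and $X\subseteq V$, let $N_H(X)$ be the set of vertices outside $X$ with a neighbor in $X$. The function $|N_H(\cdot)|$ is submodular. A *fragment* is a nonempty set $X$ with $X\cup N_H(X)\ne V$. Since $n>k$, the graph $H$ is $k$-connected exactly when every fragment has at least $k$ neighbors.

Functions on vertices are extended to sets by summation. We write $\mathrm{opt}(G)$ for the size of an optimal solution and put $d(G)=\max\{1,2|E(G)|/n\}$.

**Definition 1 (Deficiency).** Let $\mathrm{df}_H(v)=\max\{0,k-\deg_H(v)\}$. Let $t(G)$ be the maximum of $\sum_i(k-|N_G(X_i)|)$ over families of pairwise disjoint fragments $X_i$. Let $b(G)$ be the maximum number of components of $G-K$ over sets $K$ of size $k-1$.

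A new edge has two ends and merges at most two components. Therefore
$$\mathrm{opt}(G)\ge\max\{\lceil t(G)/2\rceil,\ b(G)-1\}.$$

**Definition 2 (Stubs).** Let $W\subseteq V$ and $m\colon W\to\mathbb Z_{\ge0}$. We say that $v$ carries $m(v)$ *stubs*, and we put
$$f(X)=|N_H(X)|+m(X).$$
The pair $(H,m)$ is *valid on $W$* if $f(X)\ge k$ for every nonempty $X\subseteq W$. Such a set $X$ is *tight* if $f(X)=k$, and *dangerous* if $f(X)\le k+1$.

A stub stands for an edge whose other end has not been chosen yet. In a valid pair, any two intersecting sets $X,X'\subseteq W$ satisfy
$$f(X\cup X')\le f(X)+f(X')-f(X\cap X')\le f(X)+f(X')-k. \tag{1}$$
Hence the maximal tight sets are pairwise disjoint. We denote the one containing $v$ by $U_v$. Validity can be tested, and the sets $U_v$ computed, in polynomial time by submodular minimization.

The following three operations preserve validity on $W$.

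- *Dropping.* Remove a stub from a vertex that lies in no tight set. If nothing can be dropped, then $U_v$ exists and $|N_H(U_v)|\le k-1$ for every $v$ that carries a stub.
- *Releasing.* Delete an edge and put a stub on each of its ends that lies in $W$. A set that loses a neighbor gains a stub.
- *Attaching.* Replace a stub at $u$ by an edge $ur$, where $r\notin W\cup N_H(U_u)$. The value $f(X)$ decreases, by one, only if $u\in X$ and $r\in N_H(X)$. Such a set is not contained in $U_u$, so it is not tight.

We also use the following observation.

$$\text{If $(H,0)$ is valid on $V\setminus L$, then turning $L$ into a clique makes $H$ $k$-connected.} \tag{2}$$

Indeed, a separator of size less than $k$ would leave a component that avoids $L$.

The next lemma is what allows us to reroute edges.

**Lemma 3.** *Let $Q\subseteq W$, and suppose that $m(v)\ge1$ and $\deg_H(v)+m(v)\ge k$ for every $v\in Q$. If $(H,m)$ is valid on $W\setminus Q$, then it is valid on $W$.*

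*Proof.* Let $X\subseteq W$ be nonempty. Let $X'=X\setminus Q$ if this set is nonempty, and otherwise let $X'$ consist of one vertex of $X$. In both cases $f(X')\ge k$. We have $N_H(X')\subseteq N_H(X)\cup(X\setminus X')$, and every vertex of $X\setminus X'$ carries a stub. Hence $f(X)\ge f(X')$. ∎

Taking $Q=\{w\}$ gives two consequences for a vertex $w$ with $m(w)\ge2$ in a valid pair. One of its stubs may be replaced by any new edge at $w$. If $\deg_H(w)+m(w)>k$, then one of its stubs may be dropped.

## 3 Arbitrary graphs

In this section we give the algorithm with additive error $9k$. Replace every edge of $G$ by two opposite arcs, and let $\nu(G)$ be the least number of new arcs that make this digraph $k$-connected, that is, strongly connected after deleting any $k-1$ or fewer vertices. Doubling an undirected solution shows that $\nu(G)\le2\,\mathrm{opt}(G)$.

**Theorem 4.** *In polynomial time one can make $G$ $k$-connected by adding at most*
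$$\max\{b(G)-1,\ \nu(G)/2+9k\}\le \mathrm{opt}(G)+9k$$
*edges.*

A linear gap to these two lower bounds is unavoidable. For $G=K_{k-1,k-1}$ with $k\ge3$, each side needs a spanning tree, so $\mathrm{opt}(G)\ge2k-4$. On the other hand $b(G)=k-1$, and a directed cycle on each side shows that $\nu(G)/2\le k-1$.

**High-level description of the algorithm.** We maintain a valid pair $(G+F,m)$ and charge half an edge for each stub. Lemma 7 finds a cheap pair with at most two stubs per vertex. Lemma 8 then pairs up stubs until only $O(k)$ remain, unless it finds a separator that certifies optimality. The remaining stubs are paid for at the full price of one edge each. We use two known results.

**Proposition 5 (Frank and Jordán [9]).** *Given a digraph with more than $k$ vertices, a smallest set of new arcs that makes it $k$-connected can be found in polynomial time.*

**Proposition 6 (Mader [18]).** *Call an edge of a $k$-connected graph critical if its deletion destroys $k$-connectivity. Every cycle of critical edges contains a vertex of degree exactly $k$.*

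The following lemma is the main step.

**Lemma 7.** *In polynomial time one can find a set $F$ of non-edges of $G$ and a function $m\colon V\to\{0,1,2\}$ such that $(G+F,m)$ is valid on $V$ and $2|F|+m(V)\le\nu(G)+k$.*

*Proof.* The proof has three parts. The first one considers degrees only.

**Rerouting the edges.** Let $R=\{v:\mathrm{df}_G(v)>0\}$. We maintain a set $F_1$ of new edges inside $R$, initially empty. Write $H_1=G+F_1$ and $r=\mathrm{df}_{H_1}$. We keep $r\ge1$ on $R$. Let $C=\{v:r(v)\ge2\}$.

The first rule joins two nonadjacent vertices of $C$. Suppose that it does not apply, so that $C$ is a clique of $H_1$. For $u\in C$, write $u\to u'$ if some vertex $x\ne u$ is nonadjacent to $u$ in $H_1$ and satisfies $xu'\in F_1$. Such an $x$ lies in $R\setminus C$. Replacing $xu'$ by $xu$ moves one unit of $r$ from $u$ to $u'$.

The second rule takes a simple path $u_0\to\dots\to u_j$ with $r(u_0)\ge3$ and $u_j\notin C$, and performs all its replacements. The added pairs are distinct, because their ends in $C$ are distinct. The removed edges are distinct for the same reason, the last one having no end in $C$. As a result $r(u_0)$ decreases by one, $r(u_j)$ rises from $1$ to $2$, and no other value changes.

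Both rules decrease $\sum_v\bigl(r(v)+\max\{0,r(v)-2\}\bigr)$, so they can be applied exhaustively in polynomial time. Afterwards, let $Y$ be the set of vertices reachable along $\to$ from $\{v:r(v)\ge3\}$, including that set itself. Then $Y\subseteq C$, and $r\le2$ outside $Y$.

If $Y=\emptyset$, let $Q=R$. Otherwise, let $Q$ consist of $Y$ and all vertices adjacent in $H_1$ to every vertex of $Y$. In this second case $|Q|<k$, because vertices of $Y$ have degree at most $k-2$. In both cases,
$$\text{every edge of $F_1$ lies inside $Q$ or joins $Y$ to $V\setminus Q$.} \tag{3}$$
This is clear for $Y=\emptyset$. Otherwise, a vertex $x\notin Q$ is nonadjacent to some $u\in Y$, so $xu'\in F_1$ implies $u\to u'$ and hence $u'\in Y$.

**Using the directed solution.** By Proposition 5, compute an optimal set $D$ of $\nu(G)$ new arcs. For $y\in Y$ put
$$c(y)=k-(|Q|-1)-|N_G(y)\setminus Q|.$$
This number is positive, since $y$ is adjacent in $H_1$ to all of $Q\setminus\{y\}$ and has degree less than $k$. In the augmented digraph $y$ has at least $k$ in-neighbors. So $D$ contains at least $c(y)$ arcs from $V\setminus Q$ to $y$, and we *select* exactly $c(y)$ of them.

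Let $F$ consist of the edges of $F_1$ inside $Q$ and the selected arcs, taken as edges. Put $H=G+F$. Every vertex of $Y$ has degree exactly $k$ in $H$.

For $v\in Q$ let $m(v)=\mathrm{df}_H(v)$. For $w\notin Q$ let $m(w)$ be the number of unselected arcs of $D$ leaving $w$. Then $\deg_F(v)+m(v)$ equals $\mathrm{df}_G(v)$ on $Q$, and equals the out-degree of $v$ in $D$ elsewhere. The out-degree in $D$ is always at least $\mathrm{df}_G(v)$, so $2|F|+m(V)\le\nu(G)$.

Now add one more stub to each vertex of a set $S$ of size $k$, chosen so that $Q\subseteq S$ if $Y\ne\emptyset$. Every vertex of $Q$ now carries a stub.

Let $X\subseteq V\setminus Q$ be nonempty, and let $N^+(X)$ be its out-neighborhood in the augmented digraph. Every vertex of $N^+(X)$ lies in $N_H(X)$ or is the head of an unselected arc of $D$ leaving $X$. Therefore $f(X)\ge|N^+(X)|+|X\cap S|$. Either $|N^+(X)|\ge k$ or $X\cup N^+(X)=V$, and both cases give $f(X)\ge k$. By Lemma 3, the pair $(H,m)$ is valid on $V$.

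**Spreading the stubs.** Suppose that $m(w)\ge3$ for some $w$. If $\deg_H(w)+m(w)>k$, drop a stub at $w$.

Otherwise $\deg_H(w)\le k-3$. Then $w\notin Y$, so $\deg_{H_1}(w)\ge k-2$, and $w$ is incident with an edge of $F_1\setminus F$. By (3), this edge is $wy$ with $y\in Y$ and $w\notin Q$. Since $\deg_H(y)=k>\deg_{H_1}(y)$, there is an edge $w'y\in F\setminus F_1$, and $w'\notin Q$.

Replace a stub at $w$ by the edge $wy$, which preserves validity by Lemma 3. Then delete $w'y$ and put a stub on $w'$. The pair remains valid on $V\setminus Q$, and the degrees and stubs in $Q$ are as before. So it is valid on $V$, again by Lemma 3. This exchange preserves $|F|$ and $m(V)$ and increases $|F\cap F_1|$. After polynomially many drops and exchanges we have $m\le2$. ∎

We state the next lemma for a general set $W$, as Section 4 needs it in this form.

**Lemma 8.** *Let $F$ be a set of non-edges of $G$ inside $W$, let $m\colon W\to\{0,1,2\}$, and let $(G+F,m)$ be valid on $W$. In polynomial time one can find $F'$ and $m'$ with the same properties such that $2|F'|+m'(W)\le2|F|+m(W)$, and*
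$$m'(W)\le16k\qquad\text{or}\qquad |F'|+m'(W)\le b(G).$$

*Proof.* Write $H=G+F$ and $N=N_H$, and let $T$ be the set of vertices that carry stubs. To *split* distinct nonadjacent vertices $u,v\in T$ is to add the edge $uv$ and remove one stub from each of them. We allow a split only if it preserves validity.

Assume that no stub can be dropped. A split decreases $f(X)$ by two if $X$ contains both vertices, and by one if $X$ contains one of them and $N(X)$ contains the other. It decreases no other value. So if $u$ and $v$ cannot be split, then
$$\text{a dangerous set contains both $u$ and $v$,}\quad\text{or}\quad v\in N(U_u),\quad\text{or}\quad u\in N(U_v). \tag{4}$$
This includes the case of adjacent $u$ and $v$.

Call $u,v\in T$ *siblings* if $u=v$, or if $N(U_u)=N(U_v)$ and this set has size $k-1$. This is an equivalence relation.

**Claim 9.** *If no stub can be dropped, then each $u\in T$ shares a dangerous set with fewer than $2k$ non-siblings in $T$.*

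*Proof.* Let $U=U_u$, and let $X_1,\dots,X_q$ be the maximal dangerous sets containing $u$. By (1), each $X_i$ contains every tight set that it meets. For $i\ne j$ we have $f(X_i\cup X_j)\ge k+2$, so $X_i\cap X_j$ is tight by (1), and hence equals $U$. The sets $P_i=X_i\setminus U$ are therefore pairwise disjoint.

At most $k-1$ of the $P_i$ meet $N(U)$. By (1), their union with $U$ has $f$-value at most $2k-1$, so it carries fewer than $2k$ stubs.

Consider any other $P_i$ that contains a vertex $v\in T$. No edge joins $P_i$ to $U$, so
$$k+1\ge f(X_i)=k+m(P_i)+|N(P_i)\setminus N(U)|.$$
Thus $m(P_i)=1$ and $N(P_i)\subseteq N(U)$. Validity gives $|N(P_i)|\ge k-1$, so $N(P_i)=N(U)$ and $P_i$ is tight. The set $U_v$ lies in $X_i$ and avoids $U$, so it equals $P_i$. Hence $v$ is a sibling of $u$. ∎

Let $|K|=k-1$. By validity, every component of $H-K$ contained in $W$ carries a stub. Call such a component *pendant* if it carries exactly one. A pendant component is tight and has neighborhood $K$.

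The *surplus* of $K$ is $m(W)$ minus the number of components of $H-K$ contained in $W$. It is zero exactly when all stubs lie in pendant components. Note also that if $N(U_v)=K$, then $U_v$ is a union of components with one stub in total, so it is a pendant component.

**Claim 10.** *If $H-K$ has at least $3k$ pendant components and $K$ has positive surplus, then some drop or split decreases the surplus by one and destroys at most one pendant component.*

*Proof.* Any drop has this effect, so assume that there is none.

No tight set $U$ meets $K$. Otherwise every pendant component would meet $U\cup N(U)$. Being connected, it would then meet $N(U)$ or lie in $U$ together with its stub, which gives $f(U)\ge3k$. Consequently, if $v$ carries the stub of a pendant component, then $K\subseteq N(U_v)$, and so $N(U_v)=K$.

Choose $x\in T$ in no pendant component. Then $x\notin K$, and $x$ is not a sibling of any such $v$. By (4) and Claim 9, fewer than $2k+(k-1)$ of these vertices $v$ cannot be split with $x$. Split $x$ with one of the others. This removes two stubs and decreases the number of components contained in $W$ by one. ∎

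Apply drops and splits exhaustively. If $|T|\le8k$, the first alternative of the lemma holds.

Otherwise let $s$ be the size of the largest sibling class. Counting ordered pairs of non-siblings by (4) and Claim 9 gives $|T|(|T|-s)<4k|T|$, so $s\ge4k+1$. This class gives a set $K$ with at least $4k+1$ pendant components. By Claim 10, its surplus is zero.

If every edge of $F$ is a bridge of $H-K$, then $G-K$ has at least $|F|+m(W)$ components, and the second alternative holds. Otherwise, release an edge of $F$ that meets $K$ or lies on a cycle of $H-K$. The components of $H-K$ do not change, at most one of them ceases to be pendant, and the surplus becomes two. Apply Claim 10 twice. The surplus returns to zero, so now $m\le1$, and we start over.

No operation increases $2|F|+m(W)$. A drop or a split decreases $|F|+m(W)$ by one, and so does a release together with the two operations that follow it. The process therefore ends in polynomial time. ∎

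*Proof of Theorem 4.* Apply Lemma 7, and then Lemma 8 with $W=V$. Let $(G+F,m)$ be the result, and let $T$ be the set of vertices with stubs. It is nonempty, as $m(V)=f(V)\ge k$.

Each $v\in T$ has degree at least $k-m(v)$. Add at most $m(v)-1$ arbitrary edges at $v$ to raise its degree to at least $k-1$. Next add all missing edges inside $T$. By (2), the graph is now $k$-connected.

Delete edges of this last group while $k$-connectivity is preserved. A cycle of surviving edges would consist of critical edges and of vertices of degree at least $k+1$, contrary to Proposition 6. So at most $|T|-1$ of them survive.

In total we have added at most $|F|+m(V)-1$ edges. In the second alternative of Lemma 8 this is at most $b(G)-1$. In the first it is at most $(\nu(G)+k)/2+8k$. ∎

## 4 Growing from a sparse graph

We now show that the additive error disappears when $G$ is sparse compared with both $k$ and $n-k$.

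**Theorem 11.** *There is a constant $c$ with the following property. If $\min\{k,n-k\}\ge c\cdot d(G)$, then $\mathrm{opt}(G)=\lceil t(G)/2\rceil$, and an optimal solution can be found in polynomial time.*

The plan is to give every vertex $k$ disjoint paths to a set of $O(k)$ vertices of low degree, without wasting an edge end. We then complete this set so that its degrees become exactly $k$ and no small separator remains. Throughout the section $\varepsilon=10^{-4}$, and "large" means larger than a suitable absolute constant.

The degrees are corrected by the rerouting argument of [7]. The variant that avoids short cycles follows Erdős and Sachs [5]. We say that a graph $B$ *realizes* a function $g$ if $\deg_B\le g$ and $\sum_v(g(v)-\deg_B(v))\le1$.

**Lemma 12.** *Let $J$ be a graph of maximum degree at most $\varphi$ on a set $P$, and let $g\colon P\to\mathbb Z_{\ge0}$ satisfy $g\le h$.*

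*(a) If $g(P)>5h(\varphi+h+1)$, then one can find in polynomial time a graph $B$ on $P$ that is edge-disjoint from $J$ and realizes $g$.*

*(b) Let $B_0$ be a graph on a superset of $P$ with $\deg_{B_0}+g\le h$, where $g=0$ outside $P$. If $g(P)>5h(\varphi+3h^3+1)$, then such a $B$ can be found that is also edge-disjoint from $B_0$ and has no edge on a cycle of length at most four in $B_0+B$.*

*Proof.* Start with $B$ empty. Call two vertices *close* if they are equal, or adjacent in $J$ or in $B$. In case (b), vertices at distance at most three in $B_0+B$ are close as well. Every vertex is close to at most $\psi$ vertices, where $\psi$ is the expression in parentheses.

Suppose that at least two units of $g$ are unmet. If two vertices with unmet demand are not close, join them. Otherwise at most $\psi$ vertices have unmet demand, so $2|E(B)|\ge g(P)-\psi h>4\psi h$.

Take two unmet units, at vertices $u$ and $v$, which may coincide. At most $2\psi h$ edges of $B$ have an end close to $u$ or $v$. Take another edge $xy$ of $B$ and replace it by $ux$ and $vy$. Either step meets two more units.

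In case (b), a cycle of length at most four through exactly one new edge would mean that the ends of this edge were close. Such a cycle through both $ux$ and $vy$ would contain an old path of length at most two from $x$ to $u$, $v$ or $y$ that avoids $xy$. This is impossible, since $x$ was close to neither $u$ nor $v$, and $xy$ lay on no short cycle. ∎

The next two lemmas perform the final completion. The second one handles values of $k$ very close to $n$.

**Lemma 13.** *Let $k$ be large, and let $L\subseteq V$ have size $k+\tau$, where $k^{1/5}\le\tau\le9k$. Suppose that $(H,0)$ is valid on $V\setminus L$, and that every vertex of $L$ has degree at most $\varepsilon k$ and at most $\varepsilon\tau$ neighbors outside $L$. Then $H$ can be made $k$-connected in polynomial time by adding $\lceil\mathrm{df}_H(L)/2\rceil$ edges.*

*Proof.* By validity and Menger's theorem, every $v\notin L$ has $k$ paths to $L$ that share only $v$ and meet $L$ only in their last vertices. Fix such paths, and let $T_v$ be the set of their last vertices. Then $|L\setminus T_v|=\tau$.

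We choose the graph $B$ of those pairs in $L$ that will *remain non-edges*, and add all other missing edges inside $L$. The graph $B$ will realize
$$g(u)=\tau-1+|N_H(u)\setminus L|.$$
Then all vertices of $L$ get degree $k$, except possibly one of degree $k+1$. So the number of added edges is as claimed.

**Choosing the non-edges.** Partition $L$ into 20 classes of almost equal size. Put each non-edge of $H$ between different classes into a graph $B_0$, independently, with probability
$$p=\frac{(1-5\varepsilon)\tau}{0.95\,|L|}<0.95.$$
Consider the following counts in $B_0$.

- The degree of a vertex has mean between $(1-7\varepsilon)\tau$ and $(1-4\varepsilon)\tau$.
- The number of neighbors of a vertex in any one other class has mean at least $\tau/25$.
- The number of common neighbors of $j\in\{2,16\}$ vertices has mean at most $0.95^{j-1}\tau$.
- For $u\in L$ and $v\in N_H(u)\setminus L$, the number of neighbors of $u$ in $L\setminus T_v$ has mean at most $0.95\tau$.

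There are $k^{O(1)}$ counts, and each is a sum of independent indicators with mean at most $\tau$. By Chernoff's bound, each deviates from its mean by more than $\varepsilon\tau$ with probability at most $2e^{-\varepsilon^2\tau/3}$. So for large $k$ some outcome has no such deviation. The conditional exponential moments of these counts are explicit products. Hence the method of pessimistic estimators [19] finds such an outcome deterministically in polynomial time.

For each class other than the first, make the sum of $g-\deg_{B_0}$ over the class even. To do so, delete one edge of $B_0$ between this class and the first if necessary. Now $2\varepsilon\tau\le g-\deg_{B_0}\le10\varepsilon\tau$ everywhere.

Apply Lemma 12(a) inside each class to the function $g-\deg_{B_0}$, with $J$ induced by $H$, $\varphi=\varepsilon k$ and $h=10\varepsilon\tau$. Its hypothesis holds because
$$2\varepsilon\tau\cdot|L|/21>50\varepsilon\tau\cdot12\varepsilon|L|.$$
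Adding the resulting edges to $B_0$ gives a graph $B$ that realizes $g$. Each vertex gained at most $10\varepsilon\tau$ neighbors, and $0.95^{15}<0.47$. Therefore $B$ has the following properties.

1. Any 16 vertices have fewer than $\tau/2$ common neighbors.
2. Any two vertices have at most $0.96\tau$ common neighbors.
3. If $u\in L$ and $v\in N_H(u)\setminus L$, then $u$ has fewer than $\tau$ neighbors in $L\setminus T_v$.

**Verifying connectivity.** Suppose that a set $S$ with $|S|<k$ separates the resulting graph into nonempty parts $A$ and $A'$. Both parts meet $L$, by validity. The sets $A\cap L$ and $A'\cap L$ are completely joined in $B$ and together have more than $\tau$ vertices. Assume that $|A'\cap L|>\tau/2$.

Property 1 gives $|A\cap L|<16$. Then $|A'\cap L|>\tau-16>0.96\tau$, and property 2 shows that $A\cap L$ is a single vertex $u$. As $u$ has degree at least $k$, it has a neighbor $v\in A\setminus L$.

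Each of the $k$ paths fixed for $v$ meets $S$, unless it ends in $u$. Hence $u\in T_v$, and every vertex of $S$ lies on one of these paths. Thus $L\setminus T_v\subseteq A'$, which contradicts property 3. ∎

Put $h=n-1-k$. Call a graph $B$ on $V$ *removable* if its complement is $k$-connected. Equivalently, $B$ contains no complete bipartite subgraph with two nonempty sides and $h+2$ vertices. In particular, a removable graph has maximum degree at most $h$.

**Lemma 14.** *Let $n$ be large and $h\le n^{1/4}$. Let $Z\subseteq V$ have size at most $n^{1/4}$, and let every vertex of $L=V\setminus Z$ have degree at most $n/10$ in $H$. Let $B_0$ be a removable graph whose edges are non-edges of $H$ meeting $Z$. Then, in polynomial time, $B_0$ can be extended by non-edges of $H$ inside $L$ to a removable graph in which all vertices of $L$ have degree $h$, except possibly one of degree $h-1$.*

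*Proof.* The case $h=0$ is trivial. Otherwise put $g=h-\deg_{B_0}$ on $L$. Since $B_0$ has at most $h|Z|$ edges,
$$g(L)\ge h(n-2|Z|)>5h(n/10+3h^3+1).$$
Apply Lemma 12(b) with $J=H[L]$. The extended graph has maximum degree at most $h$, so it contains no star on $h+2$ vertices. In any other complete bipartite graph every edge lies on a 4-cycle. Such a subgraph is therefore contained in $B_0$, and so has fewer than $h+2$ vertices. ∎

*Proof of Theorem 11.* Let $Z$ be the set of vertices of degree greater than $\varepsilon k/2$, and let $L=V\setminus Z$. Then $|Z|\le2d(G)n/(\varepsilon k)$. We take $c\ge10$ so large that $k$ is large, that $|Z|\le\varepsilon n/100$, and that
$$|Z|\le\tfrac{\varepsilon}{100}\min\{k,n-k\}\qquad\text{whenever }n\le11k. \tag{5}$$
In particular $|L|\ge k$, and (5) applies whenever $|L|\le10k$.

**Attaching the vertices of high degree.** Put $k$ stubs on every vertex of $Z$, which is valid on $Z$, and drop stubs exhaustively. The remaining stubs lie in disjoint tight sets. Each of these sets has fewer than $k\le|L|$ neighbors, so it is a fragment. The singletons of $L$ are fragments too. Hence
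$$m(Z)+\mathrm{df}_G(L)\le t(G). \tag{6}$$

Now attach the stubs to $L$ one at a time, dropping stubs whenever possible. Each attachment has at least $|L|-k+1$ permitted targets. We choose one that has received the fewest edges so far. Call the resulting graph $G_1$. Then $(G_1,0)$ is valid on $Z$.

If $|L|>10k$, a vertex of $L$ receives at most $k|Z|/(0.9|L|)+1$ edges. Otherwise it receives at most $|Z|$. In both cases the degrees in $L$ stay below $2\varepsilon k/3$.

Every attached edge uses one stub and one unit of $\mathrm{df}_G(L)$. By (6) and the lower bound $\mathrm{opt}(G)\ge\lceil t(G)/2\rceil$, it suffices to make $G_1$ $k$-connected with at most $\lceil\mathrm{df}_{G_1}(L)/2\rceil$ further edges.

**Case (a).** *$|L|\le10k$ and $n-k\le n^{1/4}$.* By (5), $|Z|\le n^{1/4}$. By (2), the non-edges of $G_1$ that meet $Z$ form a removable graph. Extend it by Lemma 14 and take the complement. This adds edges only inside $L$, and all degrees in $L$ become $k$, except possibly one that becomes $k+1$.

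**Case (b).** *$|L|\le10k$ and $n-k>n^{1/4}$.* By (5), the number $\tau=|L|-k$ satisfies $\tau\ge(n-k)/2\ge k^{1/5}$ and $|Z|\le\varepsilon\tau$. So Lemma 13 applies to $G_1$ and $L$.

**Case (c).** *$|L|>10k$.* Choose $L_0\subseteq L$ of size $2k$, and put $P=L\setminus L_0$ and $W=Z\cup P$. Apply Lemma 12(a) on $P$ with $J=G_1[P]$, $g=\mathrm{df}_{G_1}-1$ and degree bound $k$. Its hypothesis holds because $|P|>8k$ and $g\ge0.99k$.

Let $F$ be the resulting edge set. Put $m=\mathrm{df}_{G_1+F}$ on $P$ and $m=0$ on $Z$. Every vertex of $P$ carries one or two stubs, so $(G_1+F,m)$ is valid on $W$ by Lemma 3. Also $2|F|+m(W)=\mathrm{df}_{G_1}(P)$.

Apply Lemma 8, with $G_1$ in place of $G$, to obtain $F'$ and $m'$. Validity on the singletons of $P$ gives
$$2|F'|+m'(W)\ge\mathrm{df}_{G_1}(P)>2n\ge2b(G_1),$$
where we use $|P|\ge0.7n$. This excludes the second alternative of that lemma, so $m'(W)\le16k$.

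Attach the remaining stubs to $L_0$ in the same balanced way as before. This adds $s\le m'(W)$ edges, at most 17 at each vertex of $L_0$. Now Lemma 13 applies to $L_0$ with $\tau=k$. The total number of edges added to $G_1$ is
$$|F'|+s+\Bigl\lceil\frac{\mathrm{df}_{G_1}(L_0)-s}{2}\Bigr\rceil\le\Bigl\lceil\frac{\mathrm{df}_{G_1}(L)}{2}\Bigr\rceil .$$
This completes the proof. ∎

## 5 Average degree

Theorem 11 leaves two ranges of $k$. When $k$ is small compared with the average degree, we call the following algorithm.

**Proposition 15 (Jackson and Jordán [14]).** *Vertex Connectivity Augmentation can be solved in time $g_0(k)\cdot n^{O(1)}$ for a computable function $g_0$.*

When $n-k$ is small, Lemma 14 confines the difficulty to the few vertices of high degree. We deal with them by grouping the other vertices into types, as in the vertex cover algorithm of [7].

**Theorem 16.** *Vertex Connectivity Augmentation can be solved in time $g(\lceil d(G)\rceil)\cdot n^{O(1)}$ for a computable function $g$.*

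*Proof.* Let $d=d(G)$, and let $c\ge10$ be the constant of Theorem 11. If $k<cd$, use Proposition 15. If $\min\{k,n-k\}\ge cd$, use Theorem 11.

In the remaining case $h=n-1-k<cd$. If $n<(cd)^4$, or if $n$ is below the constant required by Lemma 14, try all sets of non-edges. Otherwise let $Z$ be the set of vertices of degree greater than $n/10$, and let $L=V\setminus Z$. Then $|Z|\le10d\le n^{1/4}$ and $h\le n^{1/4}$.

Solving the problem amounts to finding a largest removable graph $B$ formed by non-edges of $G$. The edges of $B$ that meet $Z$ form a removable graph $B_0$. Since all degrees in $B$ are at most $h$,
$$|E(B)|\le\Bigl\lfloor\frac12\Bigl(h|L|+\sum_{z\in Z}\deg_{B_0}(z)\Bigr)\Bigr\rfloor .$$
Conversely, Lemma 14 extends every such $B_0$ to a removable graph that attains this bound. It therefore suffices to find a $B_0$ that maximizes $\sum_{z\in Z}\deg_{B_0}(z)$.

Let the *type* of a vertex of $L$ be its neighborhood in $Z$. Vertices of the same type are interchangeable in $B_0$, and $B_0$ touches at most $h|Z|$ vertices of $L$. So we may keep at most $h|Z|$ vertices of each of the $2^{|Z|}$ types and try all candidates for $B_0$ on these vertices and $Z$. The number of candidates is bounded by a function of $d$, and each is tested in polynomial time. Extending the best one by Lemma 14 and taking the complement gives an optimal augmentation. ∎

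## References

1. K. Bérczi and Y. Kobayashi. An algorithm for $(n-3)$-connectivity augmentation problem: jump system approach. *J. Combin. Theory Ser. B* 102, 2012.
2. D. Bienstock, E. F. Brickell and C. L. Monma. On the structure of minimum-weight $k$-connected spanning networks. *SIAM J. Discrete Math.* 3, 1990.
3. J. Cheriyan, T. Jordán and Z. Nutov. On rooted node-connectivity problems. *Algorithmica* 30, 2001.
4. S. Dhanalakshmi, N. Sadagopan et al. $r$-connectivity augmentation in trees. Preprint.
5. P. Erdős and H. Sachs. Reguläre Graphen gegebener Taillenweite mit minimaler Knotenzahl. *Wiss. Z. Univ. Halle-Wittenberg* 12, 1963.
6. K. P. Eswaran and R. E. Tarjan. Augmentation problems. *SIAM J. Comput.* 5, 1976.
7. F. V. Fomin, D. Sagunov and K. Simonov. Building large $k$-cores from sparse graphs. arXiv, 2020.
8. A. Frank. Augmenting graphs to meet edge-connectivity requirements. *SIAM J. Discrete Math.* 5, 1992.
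9. A. Frank and T. Jordán. Minimal edge-coverings of pairs of sets. *J. Combin. Theory Ser. B* 65, 1995.
10. F. Harary. The maximum connectivity of a graph. *Proc. Natl. Acad. Sci. USA* 48, 1962.
11. T.-S. Hsu. Undirected vertex-connectivity structure and smallest four-vertex-connectivity augmentation. *ISAAC*, 1995.
12. T. Ishii and H. Nagamochi. On the minimum augmentation of an $\ell$-connected graph to a $k$-connected graph. *SWAT*, 2000.
13. B. Jackson and T. Jordán. A near optimal algorithm for vertex connectivity augmentation. *ISAAC*, 2000.
14. B. Jackson and T. Jordán. Independence free graphs and vertex connectivity augmentation. *J. Combin. Theory Ser. B* 94, 2005.
15. T. Jordán. On the optimal vertex-connectivity augmentation. *J. Combin. Theory Ser. B* 63, 1995.
16. T. Korhonen and M. Thorup. Connectivity augmentation is fixed-parameter tractable. arXiv:2605.11757, 2026.
17. G. Liberman and Z. Nutov. On shredders and vertex connectivity augmentation. *J. Discrete Algorithms* 5, 2007.
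18. W. Mader. Ecken vom Grad $n$ in minimalen $n$-fach zusammenhängenden Graphen. *Arch. Math.* 23, 1972.
19. P. Raghavan. Probabilistic construction of deterministic algorithms: approximating packing integer programs. *J. Comput. System Sci.* 37, 1988.
20. L. A. Végh. Augmenting undirected node-connectivity by one. *SIAM J. Discrete Math.* 25, 2011.
21. T. Watanabe and A. Nakamura. A minimum 3-connectivity augmentation of a graph. *J. Comput. System Sci.* 46, 1993.
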